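\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Scattering below the energy space for the defocusing cubic Schr\"odinger equation in three dimensions via a continuity equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent \textbf{Abstract:} We give a short proof of Dodson's theorem that the defocusing cubic Schr\"odinger equation is globally well-posed and scatters in $H^{s}(\R^{3})$ for $s > 5/7$. The proof covers the whole range $s > 1/2$, recently reached by Su and Zhao. Like them, we pair low frequency energy with high frequency mass. The simplification comes from treating the energy as the mass of the vector $(\nabla u, u^{2}/\sqrt{2})$, and from bounding every error by one bilinear quantity. The I-operator and the bilinear Strichartz estimate are not needed.

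\section{Introduction}
This paper concerns the long time behavior of solutions to
\begin{equation}\label{nls}
i u_{t} + \Delta u = F(u) = |u|^{2} u, \qquad u(0) = u_{0} \in H^{s}(\R^{3}).
\end{equation}
The short time theory is classical.

\begin{theorem}\label{local}
Let $s > 1/2$. Then \eqref{nls} has a solution in $C([-T,T]; H^{s})$, where $T > 0$ depends only on $s$ and an upper bound for $\| u_{0} \|_{H^{s}}$. The solution is unique in the usual Strichartz class, depends continuously on $u_{0}$, and retains any additional Sobolev regularity of $u_{0}$.
\end{theorem}

\noindent \emph{Proof:} See \cite{CW} and chapter 3 of \cite{Tao}. $\Box$\medskip

\noindent A solution therefore continues for as long as its $H^{s}$ norm stays bounded. When $s \geq 1$, global existence follows from conservation of the mass and the energy,
\begin{equation}
\int |u|^{2} dx, \qquad \frac{1}{2} \int |\nabla u|^{2} dx + \frac{1}{4} \int |u|^{4} dx,
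\end{equation}
and \cite{GV} established scattering in $H^{1}$.\medskip

\noindent When $s < 1$ the energy may be infinite. \cite{B} obtained global solutions for $s > 11/13$, and the I-method of \cite{CKSTT1} lowered this to $s > 5/6$. \cite{CKSTT2} discovered the interaction Morawetz estimate and proved scattering for $s > 4/5$. Dodson \cite{D1} reached $s > 5/7$, and Su \cite{Su} reached $s > 49/74$. The range $s > 1/2$ was obtained for radial data in \cite{D2}, and for general data by Su and Zhao \cite{SZ}.\medskip

\noindent Our purpose is to give a simpler proof of the theorem of \cite{D1}. Since the number $5/7$ plays no part in the argument, we state the result in the range of \cite{SZ}.

\begin{theorem}\label{main}
Let $s > 1/2$; in particular, $s$ may be any number greater than $5/7$. Then \eqref{nls} is globally well-posed,
\begin{equation}
\sup_{t \in \R} \| u(t) \|_{H^{s}(\R^{3})} \leq C(s, \| u_{0} \|_{H^{s}(\R^{3})}),
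\end{equation}
and there are $u_{\pm} \in H^{s}(\R^{3})$ with
\begin{equation}\label{scatter}
\lim_{t \rightarrow \pm \infty} \| u(t) - e^{it \Delta} u_{\pm} \|_{H^{s}(\R^{3})} = 0.
\end{equation}
\end{theorem}

\noindent The starting point is a way of writing the classical local conservation of energy. If $w$ solves the cubic equation and $a = (w, \nabla w, w^{2}/\sqrt{2})$, then
\begin{equation}\label{idea}
\partial_{t} |a|^{2} + \nabla \cdot 2 \im (\bar{a} \cdot \nabla a) = 0.
\end{equation}
This is exactly the continuity equation for the mass of a free wave. We take $w$ to be the part of $u$ below frequency $M$, which adds a source to \eqref{idea}. The energy of $w$ then travels at speed $O(M)$, so a wave of much higher frequency passes through it only once, however long the time interval. This gives a bound for the product of $u$ with its high frequency part. The same product, at a lower frequency, controls the source.\medskip

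\noindent The closest earlier work is \cite{SZ}, and the strategy of $\S 4$ and $\S 5$ is due to that paper. This includes pairing high frequency mass with low frequency energy across hyperplanes, the band-limited weight, the trace estimate, the use of a forced Morawetz estimate at comparable frequencies, and the recurrence in frequency. Hyperplane interaction functionals go back to \cite{PV}, and were used with sources and translations in \cite{IT}. Induction on frequency was applied to \eqref{nls} in \cite{D2}. Apart from a mass term, our modified energy is the one used in two dimensions by Wang \cite{W1}, who also bounds its increment by translated products; see also \cite{W2}. We use no result of these papers, or of \cite{D1}.\medskip

\noindent \textbf{Remark:} The proof in \cite{D1} needs a rescaling, a local theory for $Iu$, an energy increment with fourteen frequency cases, a smoothing estimate based on the bilinear Strichartz inequality, and two nested partitions of time. None of these appears here. Three changes account for the savings over \cite{SZ}.
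\begin{enumerate}
\item Because of \eqref{idea}, the entire flux, nonlinear part included, is positive by Plancherel's theorem. The doubly truncated energy density of \cite{SZ} and the absorption of its commutators are unnecessary.
\item One estimate for the source (lemma \ref{source}) serves both for the bilinear estimate and for almost conservation. It splits $u$ into just two pieces. There is no second energy $E(Iu)$ and no dyadic analysis of multilinear symbols.
\item Our bilinear quantity is $O(\| u \|_{L_{t,x}^{4}}^{4})$ by H\"older's inequality, and this starts the induction. In \cite{SZ} that step uses the local theory for $Iu$, the bilinear Strichartz estimate and the Christ--Kiselev lemma.
\end{enumerate}

\noindent $\S 2$ fixes notation and collects the standard estimates. $\S 3$ proves the continuity equation and bounds the energy increment. $\S 4$ proves the bilinear estimate, and $\S 5$ iterates it to obtain theorem \ref{main}.

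\section{Preliminaries}
The \emph{spectrum} of $f$ is the support of $\hat{f}(\xi) = \int e^{-ix \cdot \xi} f(x) dx$. The letters $H, M, N$ denote powers of two. Fix a radial $\phi \in C^{\infty}(\R^{3})$ with $0 \leq \phi \leq 1$, equal to $1$ for $|\xi| \leq 1$ and to $0$ for $|\xi| \geq 2$. Let $P_{\leq M}$ have symbol $\phi(\xi/M)$, and put
$$P_{> M} = 1 - P_{\leq M}, \qquad P_{H} = P_{> H} - P_{> 2H}.$$
We abbreviate $P_{H} u$ to $u_{H}$, and so on. Thus $u_{H}$ has spectrum in $H \leq |\xi| \leq 4H$, and $u_{> M} = \sum_{H \geq M} u_{H}$. If $Q$ is convolution with a finite measure, $\| Q \|$ denotes the total variation of the measure. By scaling,
\begin{equation}\label{kernels}
\| P_{\leq M} \| + \| P_{> M} \| + \| P_{M} \| \lesssim 1, \qquad \| \nabla P_{\leq M} \| + \| \nabla P_{M} \| \lesssim M.
\end{equation}

\noindent Call a function of $(t,x)$ \emph{smooth} if it lies in $C_{t}^{1} H_{x}^{m}$ for every $m$. By theorem \ref{local} and the conservation laws, data in $\bigcap_{m} H^{m}$ give global smooth solutions. All our weights are bounded, so smoothness justifies the integrations by parts.\medskip

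\noindent \textbf{Strichartz Estimates:} If $2 < q \leq \infty$, $\frac{2}{q} + \frac{3}{r} = \frac{3}{2}$, and $iv_{t} + \Delta v = G$ on an interval containing $t_{0}$, then on that interval
\begin{equation}\label{strichartz}
\| v \|_{L_{t}^{\infty} L_{x}^{2}} + \| v \|_{L_{t}^{q} L_{x}^{r}} \lesssim_{q} \| v(t_{0}) \|_{L^{2}} + \| G \|_{L_{t}^{q'} L_{x}^{r'}};
\end{equation}
see \cite{Tao}. We also need the fractional product rule \cite{GO},
\begin{equation}\label{leibniz}
\| \langle \nabla \rangle^{s} (fg) \|_{L^{p}} \lesssim \| \langle \nabla \rangle^{s} f \|_{L^{p_{1}}} \| g \|_{L^{p_{2}}} + \| f \|_{L^{p_{3}}} \| \langle \nabla \rangle^{s} g \|_{L^{p_{4}}},
\end{equation}
for $s > 0$ and exponents in $(1, \infty)$ with $\frac{1}{p} = \frac{1}{p_{1}} + \frac{1}{p_{2}} = \frac{1}{p_{3}} + \frac{1}{p_{4}}$. These two estimates enter only at the end of $\S 5$, after the a priori bound is proved.\medskip

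\noindent \textbf{The Mass Current:} For $v$ with values in $\mathbf{C}^{d}$ let $j[v] = 2 \im \sum_{\alpha = 1}^{d} \bar{v}_{\alpha} \nabla v_{\alpha}$. If $iv_{t} + \Delta v = G$, then
\begin{equation}\label{mass}
\partial_{t} |v|^{2} + \nabla \cdot j[v] = 2 \im (\bar{v} \cdot G).
\end{equation}

\noindent \textbf{Interaction Morawetz Estimates}

\begin{theorem}\label{morawetz}
On any time interval, a smooth solution of \eqref{nls} obeys
\begin{equation}
\| u \|_{L_{t,x}^{4}}^{4} \lesssim \| u_{0} \|_{L^{2}}^{2} \| u \|_{L_{t}^{\infty} \dot{H}_{x}^{1/2}}^{2}.
\end{equation}
\end{theorem}

\noindent \emph{Proof:} This is proved in $\S 2$ of \cite{CKSTT2}. $\Box$\medskip

\noindent The same computation has a well-known version with forcing.

\begin{lemma}\label{forced}
Let $v$ be smooth and scalar on a compact time interval, with $iv_{t} + \Delta v = G$. Put $m_{0} = \| v \|_{L_{t}^{\infty} L_{x}^{2}}$ and $m_{1} = \| \nabla v \|_{L_{t}^{\infty} L_{x}^{2}}$. Then
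\begin{equation}
\| v \|_{L_{t,x}^{4}}^{4} \lesssim m_{0} m_{1} (m_{0}^{2} + \| vG \|_{L_{t,x}^{1}}) + m_{0}^{2} (\| G \nabla v \|_{L_{t,x}^{1}} + \| v \nabla G \|_{L_{t,x}^{1}}).
\end{equation}
\end{lemma}

\noindent \emph{Proof:} Let $\rho = |v|^{2}$, $j = j[v]$ and $T_{km} = \re (\partial_{k} \bar{v} \, \partial_{m} v)$. Summing over repeated indices,
$$\partial_{t} j_{k} = \partial_{k} \Delta \rho - 4 \partial_{m} T_{km} + 2 \re (\bar{G} \partial_{k} v - \bar{v} \partial_{k} G).$$
The action $V(t) = \iint \frac{x - y}{|x - y|} \cdot j(x) \rho(y) \, dx dy$ is $O(m_{0}^{3} m_{1})$. By \eqref{mass} and $-\Delta^{2} |x| = 8 \pi \delta_{0}$, the terms of $V'(t)$ that do not contain $G$ add up to
$$8 \pi \int \rho^{2} dx + \iint (\partial_{k} \partial_{m} |\cdot|)(x - y) \big[ 2 T_{km}(x) \rho(y) + 2 T_{km}(y) \rho(x) - j_{k}(x) j_{m}(y) \big] dx dy.$$
The bracket defines a nonnegative quadratic form, because $|e \cdot j| \leq 2 |v| |e \cdot \nabla v|$ for $e \in \R^{3}$. Since $|x|$ is convex, the double integral is nonnegative. The terms containing $G$ are bounded by
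$$2 \| j \|_{L_{x}^{1}} \| vG \|_{L_{x}^{1}} + 2 \| \rho \|_{L_{x}^{1}} (\| G \nabla v \|_{L_{x}^{1}} + \| v \nabla G \|_{L_{x}^{1}}).$$
Now integrate in time. $\Box$

\section{Energy Increment}
In $\S 3$ and $\S 4$, $u$ is a smooth solution of \eqref{nls}, $1/2 < s < 1$, and spacetime norms are taken over $J \times \R^{3}$ with $J = [0,T]$. For $M \geq 2$ set
\begin{equation}
w = u_{\leq M}, \qquad a = (w, \nabla w, w^{2}/\sqrt{2}).
\end{equation}
The function $a$ takes values in $\mathbf{C}^{5}$ and has spectrum in $|\xi| \leq 4M$. The two quantities to be estimated are
\begin{equation}
E_{M}(t) = \| a(t) \|_{L^{2}}^{2} + M^{2} \| u_{> M}(t) \|_{L^{2}}^{2}
\end{equation}
and
\begin{equation}
B(M) = \sup_{y \in \R^{3}} \int_{J} \int |u(t, x - y)|^{2} |u_{> M/16}(t,x)|^{2} dx dt.
\end{equation}
In both sections we fix $M$ and assume that
\begin{equation}\label{hyp}
E_{H}(t) \leq A H^{2 - 2s} \qquad \text{for all } H \geq M, \ t \in J.
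\end{equation}
Implicit constants may depend on $s$ and $A$, but not on $M$ or $T$. By \eqref{hyp} and the Bernstein and Sobolev inequalities,
\begin{equation}\label{sizes}
\begin{gathered}
\| a \|_{L_{t}^{\infty} L_{x}^{2}}^{2} \lesssim M^{2 - 2s}, \qquad \| u_{> H} \|_{L_{t}^{\infty} L_{x}^{2}} \lesssim H^{-s} \quad (H \geq M), \\
\| w \|_{L_{t,x}^{\infty}} \lesssim M^{1/2} \| \nabla w \|_{L_{t}^{\infty} L_{x}^{2}} \lesssim M.
\end{gathered}
\end{equation}

\begin{theorem}\label{increment}
If \eqref{hyp} holds, then
\begin{equation}
\sup_{t \in J} |E_{M}(t) - E_{M}(0)| \lesssim M^{2} B(M).
\end{equation}
\end{theorem}

\noindent This follows from two lemmas, both of which are used again in $\S 4$. Split
$$u = l + h, \qquad l = u_{\leq M/16}, \qquad h = u_{> M/16}.$$
The spectra of $l$ and $F(l)$ lie in $|\xi| \leq M/8$ and $|\xi| \leq 3M/8$ respectively. Suppose $f_{1}, f_{2}$ are spatial translates of $h$, and each of $f_{3}, f_{4}$ is a spatial translate of $l$ or of $h$. By \eqref{kernels}, $l$ and $h$ are superpositions of translates of $u$ with total weight $O(1)$, so Minkowski's inequality gives
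\begin{equation}\label{four}
\| f_{1} f_{2} f_{3} f_{4} \|_{L_{t,x}^{1}} \leq \| f_{1} f_{3} \|_{L_{t,x}^{2}} \| f_{2} f_{4} \|_{L_{t,x}^{2}} \lesssim B(M).
\end{equation}

\begin{lemma}\label{high}
Let $Q_{1}, Q_{2}$ be convolutions with finite measures, with symbols that vanish for $|\xi| < M$. Then
\begin{equation}
\| (Q_{1} u)(Q_{2} F(u)) \|_{L_{t,x}^{1}} \lesssim \| Q_{1} \| \| Q_{2} \| B(M).
\end{equation}
\end{lemma}

\noindent \emph{Proof:} We have $Q_{1} u = Q_{1} h$ and $Q_{2} F(u) = Q_{2}(F(u) - F(l))$, while $|F(u) - F(l)| \lesssim |h| (|l|^{2} + |h|^{2})$. Write out the two convolutions and apply \eqref{four}. $\Box$

\begin{lemma}\label{source}
If \eqref{hyp} holds, then
\begin{equation}\label{continuity}
\partial_{t} |a|^{2} + \nabla \cdot j[a] = S_{1} + S_{2},
\end{equation}
where $S_{1}(t) \in L^{1}(\R^{3})$ has spectrum in $|\xi| \geq 3M/8$, and $\| S_{2} \|_{L_{t,x}^{1}} \lesssim M^{2} B(M)$.
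\end{lemma}

\noindent \emph{Proof:} Let $P = P_{\leq M}$ and $R = PF(u) - F(Pu)$, so that $iw_{t} + \Delta w = F(w) + R$. Apply \eqref{mass} to $w$ and to $\nabla w$, using $\nabla F(w) = |w|^{2} \nabla w + w \nabla |w|^{2}$. This gives the first two of the identities
$$\begin{aligned}
\partial_{t} |w|^{2} + \nabla \cdot j[w] &= 2 \im (\bar{w} R), \\
\partial_{t} |\nabla w|^{2} + \nabla \cdot j[\nabla w] &= 2 \im (\nabla \bar{w} \cdot \nabla R) - j[w] \cdot \nabla |w|^{2}, \\
\partial_{t} \tfrac{1}{2} |w|^{4} + \nabla \cdot (|w|^{2} j[w]) &= 2 \im (\overline{F(w)} R) + j[w] \cdot \nabla |w|^{2}.
\end{aligned}$$
The third is the first multiplied by $|w|^{2}$. Since $|w|^{2} j[w] = j[w^{2}/\sqrt{2}]$, adding them shows that the left side of \eqref{continuity} equals
\begin{equation}\label{S}
S = 2 \im \big( \bar{w} R + \nabla \bar{w} \cdot \nabla R + \overline{F(w)} R \big).
\end{equation}
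Substitute $u = l + h$ and sort the terms by their degree in $(h, \bar{h})$. Because $Pl = l$ and $PF(l) = F(l)$, neither $R$ nor $S$ has a part of degree zero. Let $S_{1}$ be the part of $S$ of degree one, and $S_{2}$ the rest.\medskip

\noindent \textbf{The term $S_{1}$:} With $Lf = 2 |l|^{2} f + l^{2} \bar{f}$, the part of $R$ of degree one is
$$R_{1} = P(Lh) - L(Ph) = L(P_{> M} h) - P_{> M}(Lh).$$
Its spectrum lies in $|\xi| \geq 3M/4$. Hence $S_{1} = 2 \im (\bar{l} R_{1} + \nabla \bar{l} \cdot \nabla R_{1} + \overline{F(l)} R_{1})$ has spectrum in $|\xi| \geq 3M/8$. It is integrable, being a sum of products of $L^{2}$ functions.\medskip

\noindent \textbf{The term $S_{2}$:} In the first two terms of \eqref{S}, every derivative falls on a copy of $P$. By \eqref{kernels}, these terms are superpositions, with total weight $O(M^{2})$, of products of four translates of $u$ or $\bar{u}$. So \eqref{four} bounds their parts of degree at least two by $O(M^{2} B(M))$.

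The last term of \eqref{S} equals $2 \im (\overline{F(w)} PF(u))$. Up to complex conjugations, it contributes monomials
$$g_{1} g_{2} g_{3} \, P(g_{4} g_{5} g_{6}), \qquad g_{1}, g_{2}, g_{3} \in \{ l, Ph \}, \quad g_{4}, g_{5}, g_{6} \in \{ l, h \},$$
in which at least two factors are $h$ or $Ph$. By \eqref{sizes}, both $l = P_{\leq M/16} w$ and $Ph = w - l$ are $O(M)$ in $L_{t,x}^{\infty}$. If $l$ occurs at least twice, put two copies of it in $L_{t,x}^{\infty}$. Otherwise put $g_{1}$ and $g_{2}$ there. In either case at least two of the four remaining factors are $h$ or $Ph$. Writing out the convolutions and using \eqref{four} again gives $O(M^{2} B(M))$. $\Box$\medskip

\noindent \emph{Proof of theorem \ref{increment}:} Since $\int S_{1} dx = 0$, \eqref{continuity} and \eqref{mass} give
$$\frac{d}{dt} E_{M} = \int S_{2} \, dx + 2 M^{2} \im \int \overline{P_{> M} u} \; P_{> M} F(u) \, dx.$$
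Integrate in time and apply the two lemmas. $\Box$

\section{A Bilinear Estimate}
We next show that raising the frequency by a fixed factor improves $B$ by a power of $M$. The main case is that of separated frequencies.

\begin{lemma}\label{separated}
Assume \eqref{hyp} and let $H \geq 16M$. Suppose $\| Q \| \lesssim 1$, and the symbol of $Q$ is supported in one of the six half spaces $\pm \xi_{k} \geq H/2$. Then
\begin{equation}
\| w \, Qu \|_{L_{t,x}^{2}}^{2} \lesssim \frac{M^{2 - 2s} \log M}{H} \big( M^{-2s} + B(M) \big).
\end{equation}
\end{lemma}

\noindent \emph{Proof:} By symmetry take the half space $\xi_{1} \geq H/2$, and write $x = (x_{1}, x')$. Let $v = Qu$. Since $v = Q u_{> H/4}$, \eqref{sizes} gives $\| v \|_{L_{t}^{\infty} L_{x}^{2}} \lesssim M^{-s}$.\medskip

\noindent \textbf{The weight:} Fix a function $\kappa$ on $\R$ with integral one, spectrum in $[-\frac{1}{4}, \frac{1}{4}]$, and $\kappa(r) \gtrsim (1 + r^{2})^{-1}$. A multiple of $|\chi|^{2} * (1 + r^{2})^{-1}$ will do, where $\chi \neq 0$ is a Schwartz function with spectrum in $[-\frac{1}{8}, \frac{1}{8}]$. Set
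$$\theta(r) = \int_{-\infty}^{Mr} \kappa(\tau) d\tau.$$
Then $0 \leq \theta \leq 1$, $\theta' > 0$, and $\theta$ has spectrum in $[-M/4, M/4]$. We claim that at each time
\begin{equation}\label{trace}
|w(x)|^{2} \lesssim \log M \int_{\R^{3}} \theta'(x_{1} - y_{1}) |a(y)|^{2} dy.
\end{equation}
Take a Schwartz function $\psi$ on $\R$ with $\hat{\psi} = 1$ on $[-2,2]$. Convolution with $M \psi(M \cdot)$ in the first variable fixes $w$, and $|\psi| \lesssim \kappa$. By Cauchy--Schwarz,
$$|w(x)|^{2} \lesssim \int_{\R} \theta'(x_{1} - y_{1}) |w(y_{1}, x')|^{2} dy_{1}.$$
The function $w(y_{1}, \cdot)$ on $\R^{2}$ has spectrum in $|\xi'| \leq 2M$. By Fourier inversion and Cauchy--Schwarz,
$$|w(y_{1}, x')|^{2} \lesssim \Big( \int_{|\xi'| \leq 2M} \frac{d\xi'}{1 + |\xi'|^{2}} \Big) \| w(y_{1}, \cdot) \|_{H^{1}(\R^{2})}^{2} \lesssim \log M \int_{\R^{2}} |a(y_{1}, y')|^{2} dy'.$$
This proves \eqref{trace}.\medskip

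\noindent \textbf{The interaction:} Let
$$W(t) = \iint \theta(x_{1} - y_{1}) |v(t,x)|^{2} |a(t,y)|^{2} dx dy,$$
so that $0 \leq W \lesssim M^{-2s} M^{2 - 2s}$. By \eqref{mass} and \eqref{continuity},
\begin{equation}\label{Wprime}
\begin{aligned}
W'(t) &= \iint \theta'(x_{1} - y_{1}) \big[ j_{1}[v](x) |a(y)|^{2} - |v(x)|^{2} j_{1}[a](y) \big] dx dy \\
&\quad + \iint \theta(x_{1} - y_{1}) \big[ 2 \im (\bar{v} \, QF(u))(x) |a(y)|^{2} + |v(x)|^{2} S_{2}(y) \big] dx dy.
\end{aligned}
\end{equation}
There is no contribution from $S_{1}$, because the bounded function $y \mapsto \theta(x_{1} - y_{1})$ has spectrum in $|\xi| \leq M/4$. By \eqref{sizes} and lemmas \ref{high} and \ref{source}, the $L^{1}(J)$ norm of the second line of \eqref{Wprime} is
$$\lesssim M^{2 - 2s} B(M) + M^{-2s} M^{2} B(M) \lesssim M^{2 - 2s} B(M).$$

\noindent In the first line substitute $y_{1} = x_{1} - r$. For fixed $t, r, x', y'$, consider the $\mathbf{C}^{5}$-valued function
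$$Z(x_{1}) = v(x_{1}, x') \, \overline{a(x_{1} - r, y')}.$$
The bracket in the first line is exactly $2 \im (\bar{Z} \cdot Z')$. The spectrum of $Z$ lies in $[H/2 - 4M, \infty) \subset [H/4, \infty)$, so by Plancherel's theorem
$$\int 2 \im (\bar{Z} \cdot Z') dx_{1} \geq \frac{H}{2} \int |Z|^{2} dx_{1}.$$
Multiply by $\theta'(r) > 0$ and integrate in $r, x', y'$ and $t$. By \eqref{Wprime} and the bound for $W$,
$$\frac{H}{2} \int_{J} \iint \theta'(x_{1} - y_{1}) |v(x)|^{2} |a(y)|^{2} dx dy dt \lesssim M^{2 - 2s} \big( M^{-2s} + B(M) \big).$$
The lemma now follows from \eqref{trace}. $\Box$

\begin{theorem}\label{recurrence}
Let $\delta = s - 1/2$. If \eqref{hyp} holds, then
\begin{equation}
B(256 M) \lesssim M^{-\delta} \big( M^{-2s} + B(M) \big).
\end{equation}
\end{theorem}

\noindent \emph{Proof:} Put $D = M^{-2s} + B(M)$. Splitting the translated factor in $B(256M)$ as $w + u_{> M}$ gives
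\begin{equation}\label{split}
B(256 M)^{1/2} \leq \sum_{H \geq 16M} \sup_{y} \| w \, u_{H}(\cdot + y) \|_{L_{t,x}^{2}} + \Big( \sum_{H \geq M} \| u_{H} \|_{L_{t,x}^{4}} \Big)^{2}.
\end{equation}
The six open half spaces $\pm \xi_{k} > 1/2$ cover the annulus $1 \leq |\xi| \leq 4$. Rescaling a fixed smooth partition of unity, we write $P_{H}$ as a sum of six operators to which lemma \ref{separated} applies. Composing with a translation changes neither $\| Q \|$ nor the support of the symbol. Therefore the first sum in \eqref{split} is $\lesssim (M^{1 - 2s} D \log M)^{1/2}$.

For the second sum, apply lemma \ref{forced} with $v = u_{H}$ and $G = P_{H} F(u)$. By \eqref{sizes}, $m_{0} \lesssim H^{-s}$ and $m_{1} \lesssim H^{1 - s}$. By lemma \ref{high} and \eqref{kernels},
$$H \| vG \|_{L_{t,x}^{1}} + \| G \nabla v \|_{L_{t,x}^{1}} + \| v \nabla G \|_{L_{t,x}^{1}} \lesssim H B(M).$$
Hence $\| u_{H} \|_{L_{t,x}^{4}}^{4} \lesssim H^{1 - 2s} D$ for $H \geq M$. As $s > 1/2$, the last term of \eqref{split} is $\lesssim (M^{1 - 2s} D)^{1/2}$. Finally, $M^{1 - 2s} \log M \lesssim M^{-\delta}$. $\Box$

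\section{Induction on Frequency}
A fixed number of applications of theorem \ref{recurrence} turns the Morawetz bound into an estimate strong enough to control the energy.

\begin{theorem}\label{apriori}
Let $1/2 < \sigma < s < 1$, and let $u$ be a smooth solution of \eqref{nls} with $\| u_{0} \|_{H^{s}} \leq K$. Then
\begin{equation}
\| u \|_{L_{t}^{\infty} H_{x}^{\sigma}(\R \times \R^{3})} + \| u \|_{L_{t,x}^{4}(\R \times \R^{3})} \leq C(\sigma, s, K).
\end{equation}
\end{theorem}

\noindent \emph{Proof:} Since $\bar{u}(-t)$ is also a solution, it is enough to treat $t \geq 0$. Implicit constants in this proof depend only on $\sigma$, $s$ and $K$. Plancherel's theorem and the inequality $\| w \|_{L^{4}}^{4} \leq \| w \|_{L^{3}}^{2} \| w \|_{L^{6}}^{2} \lesssim \| w \|_{H^{1/2}}^{2} \| \nabla w \|_{L^{2}}^{2}$ give $C_{0} = C_{0}(s,K) \geq 1$ such that
$$E_{M}(0) \leq C_{0} M^{2 - 2s} \qquad \text{for all } M \geq 2.$$
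Let $n = \lceil 4/\delta \rceil$, where $\delta = s - 1/2$. For $N \geq 2 \cdot 256^{n}$ to be chosen, define
$$X(t) = \sup_{M \geq N} M^{2s - 2} E_{M}(t).$$
As $u$ is bounded in $H^{1}$, the continuous functions $M^{2s - 2} E_{M}(t)$ tend to zero uniformly as $M \rightarrow \infty$. So $X$ is continuous, and $X(0) \leq C_{0}$. We assume $X \leq 2C_{0}$ on $J = [0,T]$, and show that $X \leq \frac{3}{2} C_{0}$ on $J$.\medskip

\noindent First, for $0 \leq \gamma \leq \sigma$ and $t \in J$, conservation of mass gives
\begin{equation}\label{sobolev}
\| u(t) \|_{H^{\gamma}} \lesssim N^{\gamma} \| u_{0} \|_{L^{2}} + \sum_{H \geq N} H^{\gamma - s} \lesssim N^{\gamma}.
\end{equation}
Take $\gamma = 1/2$. By H\"older's inequality and theorem \ref{morawetz},
\begin{equation}\label{crude}
B(M) \lesssim \| u \|_{L_{t,x}^{4}(J \times \R^{3})}^{4} \lesssim N \qquad \text{for all } M \geq 2.
\end{equation}

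\noindent Next, if $H \leq N/2$, then $u_{\leq H} = P_{\leq H} u_{\leq N}$ and $H \| u_{> H} \|_{L^{2}} \leq \| \nabla u_{\leq N} \|_{L^{2}} + N \| u_{> N} \|_{L^{2}}$, so $E_{H} \lesssim E_{N}$. Therefore \eqref{hyp} holds for every $M \geq 256^{-n} N$, with $A$ depending only on $s$ and $K$.\medskip

\noindent Now let $M \geq N$. Apply theorem \ref{recurrence} at the frequencies $256^{-1} M, \dots, 256^{-n} M$, all of which are comparable to $M$, and then use \eqref{crude}:
$$B(M) \lesssim M^{-2s - \delta} + M^{-n \delta} B(256^{-n} M) \lesssim M^{-2s - \delta} + M^{-4} N \lesssim M^{-2s - \delta}.$$
By theorem \ref{increment}, $X \leq C_{0} + C N^{-\delta}$ on $J$, with $C$ independent of $N$ and $T$. Fix $N = N(\sigma, s, K)$ so large that $C N^{-\delta} \leq C_{0}/2$. By continuity, $X(t) \leq 2 C_{0}$ for all $t \geq 0$. Thus \eqref{sobolev} and \eqref{crude} hold for every $T$. $\Box$\medskip

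\noindent \emph{Proof of theorem \ref{main}:} What remains is a standard argument, as in \cite{CKSTT2}. Let $s > 1/2$ and $\| u_{0} \|_{H^{s}} \leq K$, and suppose first that $u$ is smooth. Apply theorem \ref{apriori} with $\min(s, 3/4)$ in place of $s$. By Sobolev embedding, $u$ is bounded in $L_{t,x}^{4}$ and in $L_{t}^{\infty} L_{x}^{p}$ for some $p = p(s) > 3$. The quantity $\frac{2}{q} + \frac{3}{r}$ equals $\frac{5}{4}$ at $(4,4)$ and is less than $1$ at $(\infty, p)$. Interpolation therefore gives a pair with
\begin{equation}\label{critical}
\| u \|_{L_{t}^{q} L_{x}^{r}(\R \times \R^{3})} \leq C(s,K), \qquad \frac{2}{q} + \frac{3}{r} = 1, \quad 4 < q < \infty.
\end{equation}
Let $\frac{1}{q_{1}} = \frac{1}{2} - \frac{1}{q}$ and $\frac{1}{r_{1}} = \frac{1}{2} - \frac{1}{r}$. The pair $(q_{1}, r_{1})$ is allowed in \eqref{strichartz}. On any time interval, two applications of \eqref{leibniz} and H\"older's inequality give
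\begin{equation}\label{nonlinear}
\| \langle \nabla \rangle^{s} F(u) \|_{L_{t}^{q_{1}'} L_{x}^{r_{1}'}} \lesssim \| u \|_{L_{t}^{q} L_{x}^{r}}^{2} \| \langle \nabla \rangle^{s} u \|_{L_{t}^{q_{1}} L_{x}^{r_{1}}}.
\end{equation}
By \eqref{critical}, $\R$ splits into at most $C(s,K)$ intervals on which $\| u \|_{L_{t}^{q} L_{x}^{r}}$ is so small that \eqref{nonlinear} can be absorbed into the left side of \eqref{strichartz} for $\langle \nabla \rangle^{s} u$. We do this on compact subintervals, where all the norms are finite. Passing from each interval to the next,
\begin{equation}\label{final}
\| u \|_{L_{t}^{\infty} H_{x}^{s}(\R \times \R^{3})} + \| \langle \nabla \rangle^{s} u \|_{L_{t}^{q_{1}} L_{x}^{r_{1}}(\R \times \R^{3})} \leq C(s,K).
\end{equation}

\noindent For general $u_{0} \in H^{s}$, the data $P_{\leq M} u_{0}$ have norm at most $K$, converge to $u_{0}$ in $H^{s}$, and give smooth solutions. By continuous dependence and Fatou's lemma, the bounds \eqref{critical} and \eqref{final} hold for $u$ on every compact subinterval of its lifespan. By theorem \ref{local}, $u$ is global, and the bounds hold on $\R$.\medskip

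\noindent Finally, by Duhamel's formula, \eqref{strichartz}, \eqref{nonlinear} and \eqref{final},
$$\| e^{-it_{2} \Delta} u(t_{2}) - e^{-it_{1} \Delta} u(t_{1}) \|_{H^{s}} \leq C(s,K) \| u \|_{L_{t}^{q} L_{x}^{r}([t_{1}, t_{2}] \times \R^{3})}^{2}.$$
Since $q < \infty$, the right side tends to zero as $t_{1}, t_{2}$ both tend to $+\infty$ or both tend to $-\infty$. Hence $u_{\pm} = \lim_{t \rightarrow \pm \infty} e^{-it \Delta} u(t)$ exist in $H^{s}$, which is \eqref{scatter}. $\Box$

\end{document}
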